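\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CN}{\mathcal{C}_N^{\gamma}}
\newcommand{\CNk}{\mathcal{C}_{N,k}^{\gamma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the skin effect with long-range coupling]{A short proof of the non-Hermitian skin effect with three-dimensional long-range coupling}
\author{Claude}
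\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ammari, Barandun, Cao, Davies, Hiltunen and Liu on edge-localised pseudo-eigenvectors for a chain of subwavelength resonators in three dimensions with an imaginary gauge potential. One barrier argument shows that the rows of the gauge capacitance matrix $\CN$ are close in $\ell^1$ to those of a Toeplitz matrix, except near the ends of the chain. A dimension count then produces a decaying vector that solves the rows at one end exactly, whatever their entries. No quantitative estimate of edge effects and no Vandermonde analysis is needed. For the $k$-banded matrix $\CNk$, the residual can be made arbitrarily small without increasing $k$. The same proof applies directly to the dense matrix $\CN$.
\end{abstract}

\maketitle

\section{Introduction}

In an open chain with non-reciprocal coupling, most modes may gather at one end instead of spreading over the structure. This is known as the non-Hermitian skin effect. Its standard cause is an imaginary gauge potential, as in the model of Hatano and Nelson \cite{HN}.

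For one-dimensional systems of subwavelength resonators, the effect was established in \cite{1D} through a tridiagonal \emph{gauge capacitance matrix}. Ammari, Barandun, Cao, Davies, Hiltunen and Liu \cite{3D} treated chains in three dimensions, where this matrix $\CN$ is dense. Their main result has two parts. If the symbol of the $k$-banded truncation $\CNk$ winds around $\lambda$, then $\CNk$ has exponentially decaying pseudo-eigenvectors for $\lambda$ \cite[Theorem 6.1]{3D}. Such vectors are also pseudo-eigenvectors of $\CN$, with an explicit error \cite[Theorem 6.2]{3D}. The proof combines convergence results and an edge estimate adapted from \cite{ADH1,ADH2}, a comparison with two-resonator systems, and an extension of the confluent Vandermonde construction of Reichel and Trefethen \cite{RT}.

Later work has sharpened some of these ingredients. De Bruijn, Davies, Dupuy and Hiltunen \cite{BDDH} use the same construction for exactly Toeplitz matrices, banded or dense, and describe how exponential localisation weakens as the band widens. For infinite chains without a gauge potential, the coupling at distance $n$ has order $1/(n\log^2 n)$. Ammari, Barandun, Qiu and Uhlmann \cite{ABQU} obtain this rate from the Floquet symbol and deduce strong convergence of the finite matrices. Ammari and Thalhammer \cite{AT} obtain it for non-periodic chains of spheres using Brownian motion.

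In this paper, we prove both parts of the main result of \cite{3D} without any of these estimates. In \cite{3D}, the first $k$ rows of the eigenvalue equation are solved exactly, so the edge effect in all later rows has to be estimated. We solve the first $L$ rows exactly, with $L$ unrelated to $k$. This is possible because each additional row brings one more condition and one more free parameter. It then suffices to know that the rows become Toeplitz far from the ends, with no rate, and this follows from the maximum principle. The counting of roots against boundary rows is due to \cite{RT} and was adapted to perturbed rows in \cite[Theorem A.3]{3D}. Letting $L$ grow is a finite-dimensional version of the stability of the Toeplitz index under compact perturbations \cite{BS}, although we use no Fredholm theory. The maximum principle is also used in \cite[Section 5]{3D}, for the off-diagonal decay.

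Section \ref{sec:setting} defines the matrices and their symbols. Section \ref{sec:toeplitz} contains the potential theory. In Section \ref{sec:skin}, we prove the two theorems of \cite{3D} and a version for the dense matrix. Section \ref{sec:concl} comments on the scope of the results, and Appendix \ref{app} contains the dimension count.

\section{Problem setting}\label{sec:setting}

Let $D\subset(0,1)\times\R^2$ be a bounded domain of class $C^{1,s}$, $0<s<1$. The resonators are the translates $D_j=D+(j,0,0)$, $j\in\Z$, and their closures are disjoint. For $J\subset\Z$, put $\mathcal D_J=\bigcup_{j\in J}D_j$, and let $\Omega=\R^3\setminus\overline{\mathcal D_{\Z}}$. We fix the contrast $\delta>0$ and the gauge parameter $\gamma\in\R$. The normal $\nu$ points out of the resonators, and $\partial_\nu$ is always taken from outside. The weighted flux of a function $u$ through $\partial D_i$ is
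\[
F_i(u)=-\frac{\delta}{\int_{D_i}e^{\gamma x_1}\dd x}\int_{\partial D_i}e^{\gamma x_1}\,\partial_\nu u\dd\sigma .
\]
The normalised weight is the same on every resonator. Hence, with $\kappa=\max_{\partial D}e^{\gamma x_1}/\int_De^{\gamma x_1}\dd x$,
\begin{equation}\label{eq:flux}
|F_i(u)|\le\delta\kappa\int_{\partial D_i}|\partial_\nu u|\dd\sigma .
\end{equation}

We recall the standard potentials on which the definitions rest; see, for instance, \cite{book}. For finite $J$ and $v=(v_j)$, let $U_J[v]$ be the continuous function on $\R^3$ that equals $v_j$ on $D_j$ for $j\in J$, is harmonic outside $\overline{\mathcal D_J}$, and tends to zero at infinity. It is a single layer potential:
\begin{equation}\label{eq:rep}
U_J[v](x)=\int_{\partial\mathcal D_J}\frac{q(y)}{4\pi|x-y|}\dd\sigma(y),\qquad q=-\partial_\nu U_J[v],\quad x\in\R^3 .
\end{equation}
For $0<\alpha<2\pi$, let $u^\alpha$ be the quasiperiodic single layer potential that equals $e^{\ii\alpha j}$ on $D_j$ for all $j\in\Z$. It is continuous on $\R^3$ and harmonic in $\Omega$. It is bounded, since $|u^\alpha|$ is periodic in $x_1$ and tends to zero as $|(x_2,x_3)|\to\infty$. All these potentials are $C^1$ up to the boundary from outside \cite[Section 8.11]{GT}.

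\begin{definition}
Let $\mathbf e_j$ denote the $j$th coordinate vector. The \emph{gauge capacitance matrix} and the \emph{gauge quasiperiodic capacity} are
\[
(\CN)_{i,j}=F_i\big(U_{\{1,\dots,N\}}[\mathbf e_j]\big),\quad 1\le i,j\le N,
\qquad\qquad
\widehat{\mathcal C}^{\alpha,\gamma}=F_0(u^\alpha).
\]
The matrix $\CNk$ is obtained from $\CN$ by setting the entries with $|i-j|\ge k$ to zero. Its \emph{symbol} is
\begin{equation}\label{eq:symbol}
f_k(z)=\sum_{|m|<k}a_mz^m,\qquad a_m=\frac1{2\pi}\int_0^{2\pi}\widehat{\mathcal C}^{\alpha,\gamma}e^{-\ii\alpha m}\dd\alpha .
\end{equation}
\end{definition}

By the jump relation, the density of each of these single layer potentials is its exterior normal derivative, so these are the objects defined in \cite{3D}.\footnote{The inverse Floquet transform is printed in \cite{3D} with the opposite sign in the exponent. The sign in \eqref{eq:symbol} is the one for which $a_{j-i}$ is the limit of the $(i,j)$ entries, as \cite[Theorem 5.1 and Section 6]{3D} require.} The matrix $\CN$ describes the subwavelength resonances to leading order in $\delta$ \cite[Theorem 4.3]{3D}; this motivates the problem but is not used below.

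We write $\T_r=\{z\in\C:|z|=r\}$ and $\T=\T_1$. The winding number of the curve $g(\T_r)$ around $\lambda$ is $I(g(\T_r),\lambda)$, and this notation presupposes that $\lambda\notin g(\T_r)$.

\section{Toeplitz structure of the gauge capacitance matrix}\label{sec:toeplitz}

Throughout this section, $d$ is the diameter of $D$, $p$ is a fixed point of $D$, and $p^i=p+(i,0,0)$. We begin by bounding the columns of $\CN$. The sign pattern and diagonal dominance in the proof are classical, and the second bound is \cite[Proposition 5.7]{3D}.

\begin{lemma}\label{lem:decay}
There is a constant $K$, depending only on $D$ and $\gamma$, such that
\begin{equation}\label{eq:decay}
\sum_{i=1}^N|(\CN)_{i,j}|\le\delta K,\qquad\qquad |(\CN)_{i,j}|\le\frac{\delta K}{|i-j|}\quad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Let $V=U_{\{1,\dots,N\}}[\mathbf e_j]$, $q=-\partial_\nu V$ and $Q_i=\int_{\partial D_i}|q|\dd\sigma$. By \eqref{eq:flux}, it suffices to prove the corresponding bounds for the $Q_i$. Since $0\le V\le1$, we have $q\ge0$ on $\partial D_j$ and $q\le0$ on the other boundaries.

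Choose $\varphi\in C_c^\infty(\R^3)$ equal to $1$ on $D_j$ and to $0$ on all other resonators, using translates of one function for all $j$. Testing $-\Delta V=q\dd\sigma$ against $\varphi$ gives
\[
Q_j=-\int_{\R^3}V\Delta\varphi\dd x\le\|\Delta\varphi\|_{L^1}=:K_0 .
\]
Since $V\ge0$, letting $|x|\to\infty$ in \eqref{eq:rep} shows that $\int q\dd\sigma\ge0$. Thus $\sum_{i\ne j}Q_i\le Q_j\le K_0$, which proves the first bound. For $i\ne j$ we have $V(p^i)=0$, so the negative and positive parts of \eqref{eq:rep} balance at $p^i$. Therefore
\[
\frac{Q_i}{d}\le\int_{\partial D_j}\frac{q(y)}{|p^i-y|}\dd\sigma(y)\le\frac{K_0}{c\,|i-j|},
\]
where $c>0$ is the distance from $p$ to the boundary of the slab $(0,1)\times\R^2$.
\end{proof}

The next lemma says that a long grounded stretch of the chain shields its middle resonator from everything farther away. The reason is the divergence of the harmonic series, as in Wiener's criterion; related logarithmic estimates appear in \cite{ABQU,AT}.

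\begin{lemma}[Screening]\label{lem:screen}
For every $\tau>0$ there is an integer $L$ with the following property. Let $u$ be bounded and continuous on $\R^3$, harmonic in $\Omega$, and $C^1$ up to $\partial D_0$ from outside. If $u=0$ on $D_j$ for $|j|\le L$, then $|F_0(u)|\le\tau\sup|u|$.
\end{lemma}

\begin{proof}
For finite $J$, let $h_J=U_J[(1,\dots,1)]$. Since $0\le h_J\le1$, its density $-\partial_\nu h_J$ is non-negative. Let $q_*$ be the infimum of the charge $-\int_{\partial D_0}\partial_\nu h_J\dd\sigma$ over all finite $J$ containing $0$. By translation invariance, every resonator of every finite $J$ carries charge at least $q_*$. Evaluating \eqref{eq:rep} at $p$ for $J=\{0,\dots,n\}$ gives
\[
1\ge\sum_{j=0}^n\frac{q_*}{4\pi(j+d)}\qquad\text{for all }n.
\]
Hence $q_*=0$, and we can fix $h=h_J$, with $0\in J$, whose charge on $D_0$ is at most $\tau/(2\delta\kappa)$.

Take an open ball $B\supset\overline{D_0}$ with $h\le1/2$ on $\partial B$. Choose $L$ so that $\overline B$ meets no $\overline{D_j}$ with $|j|>L$. We may assume that $\sup|u|=1$. Then $|u|\le2(1-h)$ on the boundary of $B\cap\Omega$, because the right-hand side is at least $1$ on $\partial B$ and the left-hand side vanishes on the resonators that meet $\overline B$. By the maximum principle, the inequality holds in $B\cap\Omega$. Both sides vanish on $\partial D_0$, so $|\partial_\nu u|\le-2\partial_\nu h$ there. The claim follows from \eqref{eq:flux}.
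\end{proof}

Screening gives both the convergence of the rows and their limit.

\begin{prop}\label{prop:rows}
We have $\sum_m|a_m|<\infty$. For every $\tau>0$ there is an $L$ such that, for all $N$,
\begin{equation}\label{eq:rows}
\sum_{j=1}^N\big|(\CN)_{i,j}-a_{j-i}\big|\le\tau\qquad\text{whenever }L<i\le N-L .
\end{equation}
\end{prop}

\begin{proof}
For finite $J$ containing $0$, define $b^J\in\ell^1(\Z)$ by $b^J_m=F_0(U_J[\mathbf e_m])$ for $m\in J$ and $b^J_m=0$ otherwise. Then $\sum_mb^J_mv_m=F_0(U_J[v])$ for every sequence $v$.

Let $L$ be given by Lemma \ref{lem:screen} for $\tau/2$, and let $J$ and $J'$ contain $\{-L,\dots,L\}$. If $\|v\|_\infty\le1$, then $U_J[v]-U_{J'}[v]$ is bounded by $2$ and vanishes on $D_j$ for $|j|\le L$. The lemma gives $|\sum_m(b_m^J-b_m^{J'})v_m|\le\tau$, that is, $\|b^J-b^{J'}\|_1\le\tau$. Thus $b^J$ converges in $\ell^1$ to some $b$ as $J$ increases to $\Z$, and $\|b^J-b\|_1\le\tau$ whenever $J\supset\{-L,\dots,L\}$.

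Now take $v_j=e^{\ii\alpha j}$ and apply the lemma to $U_J[v]-u^\alpha$. In the limit we obtain $\sum_mb_me^{\ii\alpha m}=\widehat{\mathcal C}^{\alpha,\gamma}$ for $0<\alpha<2\pi$, so $b_m=a_m$. Finally, $(\CN)_{i,j}=b^J_{j-i}$ for $J=\{1-i,\dots,N-i\}$, and this set contains $\{-L,\dots,L\}$ when $L<i\le N-L$.
\end{proof}

\section{Non-Hermitian skin effect}\label{sec:skin}

We say that a non-zero $v\in\C^N$ is \emph{$(C,\rho)$-localised at the left edge} if
\[
|v_j|\le C\rho^{\,j-1}\max_l|v_l|,\qquad 1\le j\le N.
\]
It is \emph{$(C,\rho)$-localised at the right edge} if the same holds with $\rho^{N-j}$ in place of $\rho^{\,j-1}$.

\subsection{Localised pseudo-eigenvectors of the banded matrices}

\begin{thm}\label{thm:banded}
Let $k\ge1$ and let $\lambda\in\C$ satisfy $I(f_k(\T),\lambda)\ne0$. If this number is positive, let $r\in(0,1)$ satisfy $I(f_k(\T_r),\lambda)>0$. If it is negative, let $r\in(0,1)$ satisfy $I(f_k(\T_{1/r}),\lambda)<0$. In both cases, every $r$ close enough to $1$ qualifies.

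For every $\eta>0$ there are $C$ and $N_0$ such that, for all $N\ge N_0$, some $v\in\C^N$ with $\|v\|_2=1$ satisfies
\[
\|(\CNk-\lambda)v\|_2<\eta
\]
and is $(C,\rho)$-localised for every $\rho\in[r,1)$. It is localised at the left edge if the winding number is positive, and at the right edge if it is negative.
\end{thm}

\begin{proof}
Let $A=\CNk$, and let $T$ be the $N\times N$ matrix with entries $a_{j-i}$ for $|i-j|<k$ and $0$ otherwise. Put $M=\delta K+\sum_m|a_m|$ and $\tau=\eta^2/(4M)$. By Lemma \ref{lem:decay} and Proposition \ref{prop:rows}, there is an $L\ge k$, independent of $N$, such that
\begin{equation}\label{eq:three}
\max_{L<i\le N-L}\sum_j|(A-T)_{i,j}|\le\tau,\qquad
\max_j\sum_i|(A-T)_{i,j}|\le M,\qquad
|A_{i,j}|\le\frac{\delta K}{\max(1,|i-j|)} .
\end{equation}
We use nothing else about $A$. Reversing the order of the indices preserves \eqref{eq:three}, exchanges the two edges and replaces $f_k(z)$ by $f_k(1/z)$. We may therefore assume that the winding number is positive.

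For $N>2L$, Lemma \ref{lem:count} gives a unit vector $v$ that is $(C,r)$-localised at the left edge, with $C$ independent of $N$, and satisfies
\[
(Av)_i=\lambda v_i\quad(1\le i\le L),\qquad\qquad (Tv)_i=\lambda v_i\quad(L<i\le N-L).
\]
Thus the first $L$ entries of $(A-\lambda)v$ vanish. For $L<i\le N-L$, its entries are those of $(A-T)v$. By Schur's test, the squared $\ell^2$ operator norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. So these entries have $\ell^2$ norm at most $\sqrt{\tau M}=\eta/2$. For the last $L$ entries, we use $|v_j|\le Cr^{j-1}$ and $j\max(1,|i-j|)\ge i/2$ to get
\[
|((A-\lambda)v)_i|\le\frac{2C(\delta K+|\lambda|)}{i}\sum_{j\ge1}jr^{j-1}=O(1/N),\qquad N-L<i\le N.
\]
As $L$ is fixed, $\|(A-\lambda)v\|_2\le\eta/2+O(1/N)$, which is less than $\eta$ for large $N$.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem \ref{thm:banded} contains \cite[Theorem 6.1]{3D}. That theorem asserts the same localisation, for large $N$, with the residual bound
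\[
\max(C_1,C_2N^{k-1})\rho^{N-2k+2}+\delta K\sqrt{10\epsilon},
\]
where $\epsilon$ is at least $1/k$ and at least the sum of a certain series depending on $k$. It suffices to take $\eta=\delta K\sqrt{10/k}$, whatever the value of the constant $K>0$ in that bound. Then $C$ depends only on $k$, $\lambda$, $r$ and the physical data, as in \cite{3D}.

For negative winding, the range of $\rho$ is printed there as $1/\rho\ge1/r$, apparently a misprint for $\rho\ge r$. The literal reading is covered as well. Apply Theorem \ref{thm:banded} with $\eta/2$ and keep only the $n$ entries of $v$ nearest to the edge. By the column bound in \eqref{eq:decay}, the residual changes by $O(r^n)$ uniformly in $N$. For a large fixed $n$, the normalised vector has residual less than $\eta$ and is $(\rho^{1-n},\rho)$-localised for every $\rho\in(0,1)$.
\end{rem}

\subsection{Localised pseudo-eigenvectors of the dense matrix}

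We now restore the entries outside the band.

\begin{thm}\label{thm:transfer}
Let $\sum_{m\ge k}m^{-2}\le\epsilon_1$. Let $v$ be a unit vector that is $(C,\rho)$-localised at either edge, with $0<\rho<1$, and suppose that $\|(\CNk-\lambda)v\|_2\le\epsilon_2$. Then, with $K$ as in \eqref{eq:decay},
\[
\|(\CN-\lambda)v\|_2\le\epsilon_2+\delta KC\left(\frac{\sqrt{\epsilon_1}}{1-\rho}+\frac{\epsilon_1\rho^k}{(1-\rho)\sqrt{1-\rho^2}}\right).
\]
\end{thm}

\begin{proof}
Reversing the indices if necessary, we have $|v_j|\le C\rho^{\,j-1}$. Split $\CN-\CNk$ into its parts below and above the band. By \eqref{eq:decay}, each column of the lower part has $\ell^2$ norm at most $\delta K\sqrt{\epsilon_1}$. Since $\|v\|_1\le C/(1-\rho)$, this gives the first term in the bracket. For $m\ge k$, the entries on the $m$th superdiagonal have modulus at most $\delta K/k\le\delta K\epsilon_1$. This diagonal therefore maps $v$ to a vector of norm at most $\delta K\epsilon_1C\rho^m/\sqrt{1-\rho^2}$. Summing over $m\ge k$ gives the second term.
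\end{proof}

This contains \cite[Theorem 6.2]{3D}, which assumes $\rho<1-\epsilon_1$ and has the larger factor $(1-\epsilon_1)/(1-\epsilon_1-\rho)$ in place of $1/(1-\rho)$ in the first term.

Since $C$ and $\rho$ depend on $k$, combining the two theorems does not by itself make the residual for $\CN$ arbitrarily small. The proof of Theorem \ref{thm:banded} does achieve this, because it never uses that $A$ is banded. Let $f(z)=\sum_{m\in\Z}a_mz^m$, which is continuous on $\T$ by Proposition \ref{prop:rows}.

\begin{thm}\label{thm:dense}
Let $I(f(\T),\lambda)\ne0$ and $\eta>0$. There are $C$, $N_0$ and $\rho\in(0,1)$ such that, for all $N\ge N_0$, some unit vector $v$ satisfies $\|(\CN-\lambda)v\|_2<\eta$ and is $(C,\rho)$-localised. It is localised at the left edge if the winding number is positive, and at the right edge if it is negative.
\end{thm}

\begin{proof}
Let $M$ and $\tau$ be as in the proof of Theorem \ref{thm:banded}. Choose $k$ so that $\sum_{|m|\ge k}|a_m|$ is smaller than both $\tau/2$ and the distance from $\lambda$ to $f(\T)$. Then $I(f_k(\T),\lambda)=I(f(\T),\lambda)$, and we take $\rho=r$ with $r$ as in that theorem. Lemma \ref{lem:decay} and Proposition \ref{prop:rows}, the latter applied with $\tau/2$, give \eqref{eq:three} for $A=\CN$ and the $k$-banded matrix $T$. The rest of the proof is unchanged.
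\end{proof}

\section{Concluding remarks}\label{sec:concl}

The localisation theorem of \cite{3D} follows from the electrostatic bounds \eqref{eq:decay} and \eqref{eq:rows} and a count of dimensions. The gauge weight enters only through its boundedness and translation invariance, so the proof works for any weight with these two properties.

As in \cite{3D}, the results concern pseudo-eigenvectors, and the localisation constants are uniform in $N$ but not in the tolerance. In particular, we do not claim that the exact eigenvectors of $\CN$ decay exponentially; the analysis in \cite{BDDH} points to slower decay for dense matrices. Nor do we prove that the eigenvalues of $\CN$ lie in the region of non-zero winding, which \cite{3D} observes numerically for most of them.

\appendix
\section{Toeplitz recurrences with arbitrary boundary rows}\label{app}

The following lemma replaces \cite[Theorem A.3]{3D}. Working with the shift operator removes the need to distinguish simple from multiple roots.

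\begin{lemma}\label{lem:count}
Let $g(z)=\sum_{|m|<k}a_mz^m$, and suppose that $I(g(\T_r),\lambda)>0$ for some $r\in(0,1)$. For every integer $L\ge k$ there is a constant $C$ with the following property. For every $N>2L$ and every $N\times N$ matrix $A$, some unit vector $v$ is $(C,r)$-localised at the left edge and satisfies
\[
(Av)_i=\lambda v_i\quad(1\le i\le L),\qquad\qquad\sum_{|m|<k}a_mv_{i+m}=\lambda v_i\quad(L<i\le N-L).
\]
\end{lemma}

\begin{proof}
By the argument principle, the polynomial $P(z)=z^L(g(z)-\lambda)$ has $L+I(g(\T_r),\lambda)\ge L+1$ zeros in $|z|<r$, counted with multiplicity. Let $P_0$ be a monic factor of $P$ of degree $L+1$ with all its zeros in this disc. Let $S$ be the shift $(Sw)_j=w_{j+1}$ on sequences $w=(w_j)_{j\ge1}$, and put $W=\ker P_0(S)$.

An element of $W$ is determined by its first $L+1$ entries, which are arbitrary. So $\dim W=L+1$, and $\|w\|_W=\max_{l\le L+1}|w_l|$ is a norm on $W$. The shift maps $W$ to itself, and its eigenvalues on $W$ are zeros of $P_0$. Its spectral radius on $W$ is thus less than $r$, and there is a $C$ such that
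\[
|w_j|\le\|S^{j-1}w\|_W\le Cr^{j-1}\|w\|_W\qquad\text{for all }w\in W,\ j\ge1.
\]
Every $w\in W$ also satisfies $P(S)w=0$, which says that $\sum_{|m|<k}a_mw_{i+m}=\lambda w_i$ for all $i>L$. Neither $W$ nor $C$ depends on $N$ or $A$.

Put $v=(w_1,\dots,w_N)$. The equations $(Av)_i=\lambda v_i$, $1\le i\le L$, are $L$ linear conditions on the $(L+1)$-dimensional space $W$, so they have a solution $w\ne0$. Since $\max_l|v_l|\ge\|w\|_W>0$, normalising $v$ completes the proof.
\end{proof}

\end{document}
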